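\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dV}
\DeclareMathOperator{\darea}{dA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\fp}{fp}
\newcommand{\Rint}{\sideset{^{R}\!\!}{}\int}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cI}{\widetilde{I}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cRm}{\widetilde{\Rm}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
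\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Renormalized curvature integrals by rescaling]{Renormalized curvature integrals on Poincar\'e--Einstein manifolds by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the theorem of Case, Khaitan, Lin, Tyrrell, and Yuan that expresses renormalized curvature integrals on even-dimensional Poincar\'e--Einstein manifolds as convergent integrals of scalar conformal invariants.
 We also deduce their Gauss--Bonnet-type formulas.
 The main step shows that every natural boundary integral has zero finite part.
 It follows from rescaling to hyperbolic space and orthogonal invariance, with no expansion of the connection or the curvature.
 This one step replaces both the vanishing lemma for divergences and the renormalized Gauss--Bonnet theorem of Albin used in the original proofs.
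\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Poincar\'e--Einstein manifold $(M^n,g_+)$ is a conformally compact manifold with $\Ric=-(n-1)g_+$.
Its volume is infinite, and so are most of its curvature integrals.
When $n$ is even, discarding the divergent terms leaves global invariants.
Given a geodesic defining function $r$ and a scalar Riemannian invariant $I$, Albin~\cite{Albin} studied the \defn{renormalized curvature integral}
\begin{equation*}
 \Rint I \dvol := \fp \int_{r>\eps} I^{g_+} \dvol_{g_+} ,
\end{equation*}
where $\fp$ takes the constant term in the asymptotic expansion as $\eps\to0$.
The choice $I=1$ gives the \defn{renormalized volume} $\mV$; see~\cite{Graham}.

In dimension four, Anderson~\cite{Anderson} computed $\mV$ from the Euler characteristic and the $L^2$-norm of the Weyl tensor $W$.
His formula has two extensions to all even dimensions.
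Albin~\cite{Albin} proved that the Pfaffian satisfies
\begin{equation}
 \label{eqn:albin}
 \Rint \Pf \dvol = (2\pi)^{n/2}\chi(M) .
\end{equation}
Chang, Qing, and Yang~\cite{CQY} wrote $\mV$ in terms of $\chi(M)$ and the integral of a scalar conformal invariant, whose existence they obtained from work of Alexakis~\cite{Alexakis}.
Case, Khaitan, Lin, Tyrrell, and Yuan~\cite{CKLTY} then found such an invariant explicitly, as a consequence of a general formula for renormalized curvature integrals.

The aim of this note is to give a short proof of that formula and of its two Gauss--Bonnet-type consequences.
We begin with the latter.

\begin{theorem}[{\cite[Theorem~1.1]{CKLTY}}]
 \label{thm:pe}
 Every Poincar\'e--Einstein manifold $(M^n,g_+)$ of even dimension satisfies
 \begin{equation*}
  (2\pi)^{n/2}\chi(M) = (-1)^{n/2}(n-1)!!\,\mV + \sum_{\ell=2}^{n/2} (-2)^{\ell-n/2}\frac{(\ell-1)!}{(n/2-1)!}\int_M \mP_{\ell,n} \dvol .
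 \end{equation*}
\end{theorem}

The integrands are the scalar conformal invariants $\mP_{\ell,n} := i^\ast\bigl(\cDelta^{n/2-\ell}\Pf_\ell(\cRm)\bigr)$ of weight $-n$.
Tildes refer to the Fefferman--Graham ambient metric, $i^\ast$ is restriction to $M$, and
\begin{equation}
 \label{eqn:pf}
 \Pf_\ell(T) := \frac{1}{4^\ell\,\ell!}\,\delta^{a_1\dotsm a_{2\ell}}_{b_1\dotsm b_{2\ell}}\,T_{a_1a_2}{}^{b_1b_2}\dotsm T_{a_{2\ell-1}a_{2\ell}}{}^{b_{2\ell-1}b_{2\ell}} , \qquad \Pf_0(T):=1 ,
\end{equation}
with $\delta^{a_1\dotsm a_j}_{b_1\dotsm b_j}:=\det(\delta^{a_p}_{b_q})$.
This is the polynomial $\Pf_\ell$ of~\cite{CKLTY}, and $\Pf=\Pf_{n/2}(\Rm)$.
The same integrands appear in the compact case:

\begin{theorem}[{\cite[Theorem~1.2]{CKLTY}}]
 \label{thm:compact}
 Every closed Riemannian manifold $(M^n,g)$ of even dimension with $\Ric=2\lambda(n-1)g$, $\lambda\in\bR$, satisfies
 \begin{multline*}
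  (2\pi)^{n/2}\chi(M) = (2\lambda)^{n/2}(n-1)!!\Vol_g(M) \\
  + \sum_{\ell=2}^{n/2} (-2)^{\ell-n/2}\frac{(\ell-1)!}{(n/2-1)!}\int_M \mP_{\ell,n} \dvol .
 \end{multline*}
\end{theorem}

To state the general formula, recall~\cite[Chapter~7]{FG} that an Einstein manifold $(M^n,g)$ with $\Ric=2\lambda(n-1)g$ has the explicit ambient metric
\begin{equation}
 \label{eqn:ambient}
 \cg = 2\rho\,dt^2 + 2t\,dt\,d\rho + \tau^2 g , \qquad \tau := t(1+\lambda\rho) ,
\end{equation}
defined for $t>0$ and $\rho$ near $0$.
We identify tensors on $M$ with their pullbacks to the ambient space.

\begin{definition}[{\cite[Definition~1.3]{CKLTY}}]
 \label{defn:straight}
 Let $I$ and $\cI$ be scalar Riemannian invariants of the same weight $w$, in dimensions $n$ and $n+2$ respectively.
 Suppose that $\cI^{\,\cg}=\tau^wI^g$ for every Einstein metric $g$, with $\cg$ given by Equation~\eqref{eqn:ambient}.
 Then $\cI$ is called \defn{straight}, and $I$ is called a \defn{straightenable} invariant associated to $\cI$.
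\end{definition}

The main theorem computes the renormalized integral of any such invariant.

\begin{theorem}[{\cite[Theorem~1.4]{CKLTY}}]
 \label{thm:main}
 Suppose that $n$ is even and that $I$ is a straightenable invariant of weight $-2k\in[-n,0)$ associated to $\cI$.
 Put $\mI_{n/2-k}:=i^\ast(\cDelta^{n/2-k}\cI)$.
 Every Poincar\'e--Einstein manifold $(M^n,g_+)$ satisfies
 \begin{equation*}
  \Rint I \dvol = \frac{2^{k-n/2}(k-1)!}{(n/2-1)!\,(n-2k-1)!!}\int_M \mI_{n/2-k}\dvol .
 \end{equation*}
\end{theorem}

As observed in~\cite{CKLTY}, a brief calculation shows that the two integrands differ by a divergence.
The difficulty is to show that this divergence contributes nothing.
The original proof~\cite[Lemma~4.1]{CKLTY} follows Albin.
It expands the connection in an adapted frame, determines by induction the parity of every component of every $\nabla^N\Rm$, and then computes the coefficients of order $r^{n-1}$ in the connection and the curvature.
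The original proof of Theorem~\ref{thm:pe} also requires Equation~\eqref{eqn:albin}.
The later extension to minimal submanifolds~\cite{CKLTY2} again rests on asymptotic expansions of natural tensors.

We replace all of this analysis with one statement.
Given a hypersurface with unit normal $\nu$ and second fundamental form $L$, call a universal linear combination of complete contractions of products of $\nu$, $L$, and the tensors $\nabla^N\Rm$ a \defn{hypersurface scalar}.
No homogeneity is required.

\begin{proposition}
 \label{prop:boundary}
 Let $(M^n,g_+)$ be a Poincar\'e--Einstein manifold of even dimension, let $r$ be a geodesic defining function, and let $B$ be a hypersurface scalar.
 There are constants $b_0,b_2,\dotsc,b_{n-2}$ such that
 \begin{equation*}
  \oint_{r=\eps} B \darea = b_0\eps^{1-n} + b_2\eps^{3-n} + \dotsm + b_{n-2}\eps^{-1} + O(\eps) ,
 \end{equation*}
 where $B\darea$ is computed with $g_+$ and the outward normal of $\{r\geq\eps\}$.
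 In particular, the finite part of this integral is zero.
\end{proposition}

The proof never looks at a formula for $B$.
Magnifying by $1/\eps$ at a boundary point turns $g_+$ into a family of metrics $G_\eps$ that passes smoothly through the hyperbolic metric at $\eps=0$.
Up to a power of $\eps$, the integrand is a fixed $O(n-1)$-invariant function of $G_\eps$.
The element $-\mathrm{Id}\in O(n-1)$ identifies $G_{-\eps}$ with $G_\eps$, apart from a trace-free error of order $\eps^{n-1}$.
An invariant linear functional vanishes on this error.

The ingredients have precedents.
That evenness and trace-freeness are the relevant properties of $g_+$ was shown by Graham~\cite{Graham} for the volume and by Albin~\cite{Albin} for curvature invariants.
Case, Graham, Kuo, Tyrrell, and Waldron~\cite{CGKTW} used the reflection $r\mapsto-r$ of a truncated compactification to eliminate a natural divergence.
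Rescaling to hyperbolic space is a standard tool for estimates on conformally compact manifolds, for example in Lee's M\"obius charts~\cite{Lee}.
Our contribution is to read the whole boundary expansion from the rescaled family, which treats all boundary terms at once.
The algebraic steps in Sections~\ref{sec:straight} and~\ref{sec:applications} are those of~\cite{CKLTY}, and we include their proofs.

The remaining sections are arranged as follows.

Section~\ref{sec:bg} fixes notation and states the standard results that we use.

Section~\ref{sec:straight} compares the two integrands in Theorem~\ref{thm:main}.

Section~\ref{sec:proof} contains the proofs of Proposition~\ref{prop:boundary} and Theorem~\ref{thm:main}.

Section~\ref{sec:applications} derives Theorems~\ref{thm:pe} and~\ref{thm:compact}.

\section{Conventions and background}
\label{sec:bg}

As in~\cite{CKLTY}, the dimension is at least three, so $n\geq4$ is even throughout.
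We write $\Delta=\nabla^a\nabla_a$ and $\Ric_{ab}=R_{acb}{}^c$, and set $(-1)!!:=1$.
If $\Ric=2\lambda(n-1)g$, then
\begin{equation}
 \label{eqn:weyl}
 R_{abcd} = W_{abcd} + 2\lambda(g_{ac}g_{bd}-g_{ad}g_{bc}) .
\end{equation}
A \defn{scalar Riemannian invariant} $I$ is a universal linear combination of complete contractions of products of the tensors $\nabla^N\Rm$.
For invariants that depend on an orientation, see Remark~\ref{rk:odd}.
The invariant $I$ has \defn{weight} $w$ if $I^{c^2g}=c^wI^g$ for all positive constants $c$, and is a \defn{scalar conformal invariant} if this holds for all positive functions $c$.
Note that the normal derivative $\nu(I)$ is a hypersurface scalar.

We use three standard results.

The first is the boundary expansion.
A \defn{Poincar\'e--Einstein manifold} is a compact manifold with boundary $M$, together with a metric $g_+$ on its interior that satisfies $\Ric=-(n-1)g_+$, is conformally compact of class $C^2$, and has smooth conformal infinity.
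Each smooth representative $h$ of the conformal infinity determines a \defn{geodesic defining function} $r$ and a collar $[0,r_0)\times\partial M$ on which
\begin{equation*}
 g_+ = r^{-2}(dr^2+h_r) .
\end{equation*}
Since $n$ is even, $h_r$ is smooth up to $r=0$ by~\cite[Theorem~A]{CDLS}.
Its Taylor expansion~\cite[Section~2]{Graham} is
\begin{equation}
 \label{eqn:expansion}
 h_r = h + h_{(2)}r^2 + \dotsm + h_{(n-2)}r^{n-2} + \kappa r^{n-1} + O(r^n) , \qquad \tr_h\kappa=0 ,
\end{equation}
with only even powers before $r^{n-1}$.
We give $M$ the smooth structure of this collar.
The set $M_\eps:=M\setminus\{r<\eps\}$ is a deformation retract of $M$.

The second is the ambient construction of conformal invariants~\cite[Chapter~9]{FG}.
Let $\cI$ be a scalar Riemannian invariant of weight $w\geq-n$ in dimension $n+2$.
Evaluate it at a straight ambient metric in normal form for $(M^n,g)$, and restrict to $\{t=1,\rho=0\}$.
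The result $i^\ast\cI$ is independent of the chosen ambient metric and is a scalar conformal invariant of weight $w$.
For Einstein metrics it may therefore be computed from Equation~\eqref{eqn:ambient}.
If $w=-n$, then the density $(i^\ast\cI)\dvol$ is the same for $g_+$ as for a smooth compactification, so its integral over $M$ converges.

The third is Chern's formula~\cite{Chern}; see also~\cite{Gilkey}.
There is a hypersurface scalar $\Theta$, depending only on $n$, such that every compact Riemannian $n$-manifold $X$ with possibly empty boundary satisfies
\begin{equation}
 \label{eqn:chern}
 (2\pi)^{n/2}\chi(X) = \int_X \Pf\dvol + \oint_{\partial X}\Theta\darea .
\end{equation}
We do not need the explicit form of $\Theta$.

\section{Straightenable invariants at Einstein metrics}
\label{sec:straight}

We first recall two known formulas for the ambient metric of an Einstein manifold; see~\cite[Lemma~5.1]{CLY} and~\cite[Lemma~3.4]{CKLTY}.

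\begin{lemma}
 \label{lem:ambient}
 Let $\cg$ be the metric~\eqref{eqn:ambient}.
 Then $\cRm=\tau^2W$, and
 \begin{equation*}
  \cDelta(\tau^wu) = \tau^{w-2}\bigl(\Delta+2\lambda w(n+w-1)\bigr)u
 \end{equation*}
 for all $u\in C^\infty(M)$ and $w\in\bR$.
\end{lemma}

\begin{proof}
 Set $v:=t\rho$.
 Then $\cg=2\,dt\,dv+\tau^2g$ and $\tau=t+\lambda v$.
 Thus $\cg$ is a warped product over a flat plane, and its warping function is linear with $|d\tau|^2=2\lambda$.
 By the curvature formulas for warped products~\cite[Proposition~7.42]{ONeill}, the only nonzero components of $\cRm$ are
 \begin{equation*}
  \widetilde{R}_{abcd} = \tau^2\bigl(R_{abcd}-|d\tau|^2(g_{ac}g_{bd}-g_{ad}g_{bc})\bigr) = \tau^2W_{abcd} .
 \end{equation*}
 The second claim follows by substituting $f=\tau^wu$ into
 \begin{equation*}
  \cDelta f = \tau^{-n}\bigl(\partial_t(\tau^n\partial_vf)+\partial_v(\tau^n\partial_tf)\bigr) + \tau^{-2}\Delta f . \qedhere
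 \end{equation*}
\end{proof}

Iterating the second formula compares the integrands in Theorem~\ref{thm:main}.

\begin{lemma}
 \label{lem:divergence}
 Let $I$ and $\cI$ be as in Theorem~\ref{thm:main}, let $m:=n/2-k$, and fix $\lambda\in\bR$.
 There is a scalar Riemannian invariant $U$, not necessarily homogeneous, such that
 \begin{equation*}
  \mI_m = (-4\lambda)^m\frac{(n/2-1)!\,(n-2k-1)!!}{(k-1)!}\,I + \Delta U
 \end{equation*}
 whenever $\Ric=2\lambda(n-1)g$.
\end{lemma}

\begin{proof}
 Apply Lemma~\ref{lem:ambient} $m$ times to $\cI=\tau^{-2k}I$ and restrict to $\{t=1,\rho=0\}$, where $\tau=1$.
 This gives
 \begin{equation*}
  \mI_m = \prod_{j=k}^{n/2-1}\bigl(\Delta-4\lambda j(n-2j-1)\bigr)I .
 \end{equation*}
 The constant term of this polynomial in $\Delta$ is the stated coefficient of $I$.
 The other terms sum to $\Delta U$, where $U$ is a linear combination of $I,\Delta I,\dotsc,\Delta^{m-1}I$, and $U=0$ if $m=0$.
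\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We start with the boundary terms.

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
 Let $(s,y)$ be the coordinates on $\bR\times\bR^{n-1}$ and let $o:=(1,0)$.
 Given a Riemannian metric $G$ near $o$, evaluate $B\darea$ on $\{s=1\}$ with the normal pointing toward decreasing $s$.
 Define $\beta(G)\in\bR$ by $B\darea=\beta(G)\,|dy|$ at $o$.
 The definition of a hypersurface scalar gives two properties:
 \begin{enumerate}
  \item[(i)] $\beta(G)$ is a smooth function of a finite jet of $G$ at $o$;
  \item[(ii)] $\beta(A^\ast G)=\beta(G)$ for every $A\in O(n-1)$, acting on $y$.
 \end{enumerate}

 Now write $B\darea=\eps^{1-n}b(\eps,\cdot)\darea_h$ on $\{r=\eps\}\cong\partial M$.
 We claim that $b$ is smooth up to $\eps=0$, and that its Taylor coefficients in $\eps$ of orders $1,3,\dotsc,n-1$ vanish.
 Integrating Taylor's formula over $\partial M$ then proves the proposition.

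 Extend $h_r$ smoothly to small negative $r$.
 Fix a point of $\partial M$, and choose coordinates $x$ centered there in which the components $h_{ij}(r,x)$ of $h_r$ satisfy $h_{ij}(0,0)=\delta_{ij}$.
 The metrics
 \begin{equation*}
  G_{\eps,x} := s^{-2}\bigl(ds^2+h_{ij}(\eps s,x+\eps y)\,dy^i\,dy^j\bigr)
 \end{equation*}
 are defined near $o$ and depend smoothly on $(\eps,x)$ near $(0,0)$.
 When $\eps>0$, the metric $G_{\eps,x}$ is the pullback of $g_+$ by $(s,y)\mapsto(\eps s,x+\eps y)$.
 This map sends $\{s=1\}$ into $\{r=\eps\}$ and pulls $|dx|$ back to $\eps^{n-1}|dy|$.
 Therefore
 \begin{equation*}
  b(\eps,x) = \beta(G_{\eps,x})\bigl(\det h_{ij}(0,x)\bigr)^{-1/2} ,
 \end{equation*}
 which is smooth through $\eps=0$ by~(i).

 At the chosen point we have $b(\eps,0)=\beta(G_\eps)$, where $G_\eps:=G_{\eps,0}$.
 It remains to show that $\beta(G_\eps)-\beta(G_{-\eps})=O(\eps^n)$.
 For $\sigma:=-\mathrm{Id}\in O(n-1)$,
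 \begin{equation*}
  \sigma^\ast G_{-\eps} = s^{-2}\bigl(ds^2+h_{ij}(-\eps s,\eps y)\,dy^i\,dy^j\bigr) .
 \end{equation*}
 By Equation~\eqref{eqn:expansion}, $h_r-h_{-r}-2r^{n-1}\kappa$ is $r^n$ times a smooth tensor.
 Hence every finite jet at $o$ satisfies
 \begin{equation*}
  G_\eps-\sigma^\ast G_{-\eps} = 2\eps^{n-1}s^{n-3}\kappa_{ij}(0)\,dy^i\,dy^j + O(\eps^n) .
 \end{equation*}
 Both metrics on the left equal $G_0+O(\eps)$, where $G_0=s^{-2}(ds^2+|dy|^2)$ is the hyperbolic metric.
 Properties~(i) and~(ii) and the mean value theorem now give
 \begin{equation*}
  \beta(G_\eps)-\beta(G_{-\eps}) = \beta(G_\eps)-\beta(\sigma^\ast G_{-\eps}) = 2\eps^{n-1}\Lambda\bigl(\kappa(0)\bigr)+O(\eps^n) ,
 \end{equation*}
 where $\Lambda$ is the linear functional on symmetric matrices defined by
 \begin{equation*}
  \Lambda(S) := \frac{d}{dz}\Big|_{z=0}\beta\bigl(G_0+z\,s^{n-3}S_{ij}\,dy^i\,dy^j\bigr) .
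 \end{equation*}
 Since $O(n-1)$ preserves $G_0$, Property~(ii) shows that $\Lambda$ is $O(n-1)$-invariant.
 So $\Lambda(S)$ is a symmetric linear function of the eigenvalues of $S$, that is, a multiple of $\tr S$.
 As $\kappa(0)$ is trace-free, $\Lambda(\kappa(0))=0$.
\end{proof}

The main theorem now follows from the divergence theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Integrating Lemma~\ref{lem:divergence}, with $\lambda=-1/2$, over $M_\eps$ gives
 \begin{equation*}
  2^{n/2-k}\frac{(n/2-1)!\,(n-2k-1)!!}{(k-1)!}\int_{M_\eps}I\dvol = \int_{M_\eps}\mI_{n/2-k}\dvol - \oint_{r=\eps}\nu(U)\darea .
 \end{equation*}
 The first term on the right converges to $\int_M\mI_{n/2-k}\dvol$.
 By Proposition~\ref{prop:boundary}, the second is a linear combination of negative powers of $\eps$, plus $O(\eps)$.
 Thus the finite part of the left side exists and equals $\int_M\mI_{n/2-k}\dvol$.
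\end{proof}

\begin{remark}
 \label{rk:odd}
 Theorem~\ref{thm:main} also holds if $I$ and $\cI$ depend on an orientation.
 Split $\cI=\cI_++\cI_-$ into its even and odd parts under change of orientation.
 For $\lambda=-1/2$, the gradient of $\tau$ in the $(t,v)$-plane is constant and not null.
 Reflection in any line parallel to it preserves $\tau$.
 Each point is therefore fixed by an orientation-reversing local isometry of $\cg$, and so $\cI_-^{\,\cg}=0$.
 Hence $I$ agrees at $g_+$ with the even invariant $i^\ast\cI_+$, and the proof applies to that invariant.
\end{remark}

\section{Applications}
\label{sec:applications}

Both Gauss--Bonnet-type formulas come from the following pointwise identity; compare~\cite[Lemma~4.4]{Albin} and~\cite[Corollary~5.2]{CKLTY}.
Abbreviate
\begin{equation*}
 a_\ell := (-2)^{\ell-n/2}\frac{(\ell-1)!}{(n/2-1)!} .
\end{equation*}

\begin{lemma}
 \label{lem:pfaffian}
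 For each $\lambda\in\bR$ there is a scalar Riemannian invariant $U$ such that
 \begin{equation*}
  \Pf = (2\lambda)^{n/2}(n-1)!! + \sum_{\ell=2}^{n/2}a_\ell\mP_{\ell,n} - \Delta U
 \end{equation*}
 whenever $\Ric=2\lambda(n-1)g$.
\end{lemma}

\begin{proof}
 By Equation~\eqref{eqn:weyl} and skew-symmetry, each factor $R_{ab}{}^{cd}$ in $\Pf$ may be replaced by $W_{ab}{}^{cd}+4\lambda\delta_a^c\delta_b^d$.
 Expand binomially, and use
 \begin{equation*}
  \delta^{a_1\dotsm a_j}_{b_1\dotsm b_j}\delta_{a_j}^{b_j} = (n-j+1)\delta^{a_1\dotsm a_{j-1}}_{b_1\dotsm b_{j-1}} .
 \end{equation*}
 With $m:=n/2-\ell$, the terms containing $\ell$ factors of $W$ sum to
 \begin{equation}
  \label{eqn:term}
  \frac{4^\ell\,\ell!}{4^{n/2}(n/2)!}\binom{n/2}{\ell}(4\lambda)^m(2m)!\Pf_\ell(W) = (2\lambda)^m(n-2\ell-1)!!\Pf_\ell(W) .
 \end{equation}
 For $\ell=0$ this is $(2\lambda)^{n/2}(n-1)!!$.
 For $\ell=1$ it vanishes because $W$ is trace-free.
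 For $\ell\geq2$, Lemma~\ref{lem:ambient} gives $\Pf_\ell(\cRm)=\tau^{-2\ell}\Pf_\ell(W)$, so $\Pf_\ell(W)$ is straightenable and associated to $\Pf_\ell(\cRm)$.
 Lemma~\ref{lem:divergence}, multiplied by $a_\ell$, then says that~\eqref{eqn:term} equals $a_\ell\mP_{\ell,n}$ minus the Laplacian of a scalar Riemannian invariant.
 Summing over $\ell$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pe}]
 Insert Lemma~\ref{lem:pfaffian}, with $\lambda=-1/2$, into Chern's formula~\eqref{eqn:chern} for $M_\eps$.
 Since $\chi(M_\eps)=\chi(M)$, we obtain
 \begin{multline*}
  (2\pi)^{n/2}\chi(M) = (-1)^{n/2}(n-1)!!\Vol_{g_+}(M_\eps) \\
  + \sum_{\ell=2}^{n/2}a_\ell\int_{M_\eps}\mP_{\ell,n}\dvol + \oint_{r=\eps}\bigl(\Theta-\nu(U)\bigr)\darea .
 \end{multline*}
 The integrals of $\mP_{\ell,n}$ converge, and the boundary integral has zero finite part by Proposition~\ref{prop:boundary}.
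 Taking finite parts gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
 Integrate Lemma~\ref{lem:pfaffian} over $M$ and use Equation~\eqref{eqn:chern}.
\end{proof}

\begin{remark}
 The two results that we have avoided are themselves special cases of Proposition~\ref{prop:boundary}.
 Taking $B=\Theta$ gives Albin's formula~\eqref{eqn:albin}.
 Taking $B=F(\nu)$, for a natural one-form $F$ built from contractions of the tensors $\nabla^N\Rm$, shows that $\operatorname{div}F$ has zero renormalized integral.
 For such $F$ this is~\cite[Lemma~4.1]{CKLTY}, without its restriction on the weight.
\end{remark}

\end{document}
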